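# A Short Proof of the Tight Bounds for Classical Open Addressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Kuszmaul and Zhou proved that classical open addressing at load factor $1-\varepsilon$ can support $O(1)$-time queries and $O(\log\log\varepsilon^{-1})$-time updates, even with dynamic resizing, and that this is optimal. We give simpler proofs of both halves. The lower bound becomes a one-page double count. The upper bound uses one invariant, which never fails, one update loop, and one concentration lemma.

## 1. Introduction

### Model and results

A *classical open-addressed hash table* stores $n$ keys in an array of $N$ slots, each holding one key or nothing. It remembers only the array, $n$ and $N$. It may use fully random hash functions and fresh coins.

Each key $x$ has a probe sequence $p_1(x),p_2(x),\dots$ determined by $x$, $N$ and the hash functions. A query follows this sequence until it finds $x$ or can conclude that $x$ is absent. Updates may rearrange keys freely. The operation sequence is independent of the table's randomness. Logarithms are binary.

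**Theorem A.** Let $0<\varepsilon\le 1/4$. There are classical open-addressed hash tables with $O(1)$ expected time per query, successful or not, and $O(\log\log\varepsilon^{-1})$ expected time per insertion or deletion, of both of the following kinds:

1. dynamically resized, with $n/N\ge1-\varepsilon$ after every operation;
2. of fixed capacity $N_0$, holding any number of keys up to $\lceil(1-\varepsilon)N_0\rceil$.

One may also take $\varepsilon=0$, with update time $O(\log\log n)$. All operations use $O(1)$ words of working memory.

For the lower bound, the *rank* of a stored key $x$ is the least $k$ such that $p_k(x)$ is its slot. Consider this workload. Insert $n$ *original* keys, then run $T=\lfloor n/2\rfloor$ rounds. Each round deletes a uniformly random remaining original key and inserts a new key from a fixed list. A *move* occurs whenever a key ends a round in a slot that it did not occupy at the start of that round.

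**Theorem B.** Let $1/n\le\varepsilon\le1/4$, and run this workload on any classical open-addressed table of fixed capacity $N\le n/(1-\varepsilon)$. The table may keep arbitrary extra metadata. Let $Q$ be the expected rank of a uniformly random stored key after a uniformly random round. Then the expected number of moves is at least
$$\frac{T}{64}\Big(\log\log\varepsilon^{-1}-\log\log(2Q)-6\Big).$$

In particular, if queries take $O(2^{\sqrt{\log\varepsilon^{-1}}})$ expected time, then updates take $\Omega(\log\log\varepsilon^{-1})$ amortized expected time. Now add a query for a random stored key after each round. If $Q>2^{\sqrt{\log\varepsilon^{-1}}}$, these queries are themselves slow. So every table needs $\Omega(\log\log\varepsilon^{-1})$ amortized expected time per operation.

### Previous work

The bounds of Theorem A and the two consequences of Theorem B are the main results of Bender, Kuszmaul and Zhou [1]. Their lower bound extends a potential-function method from [2]. To my knowledge, theirs are the simplest proofs previously known.

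Later work treats other settings:

- Constant time is possible if queries may probe adaptively [3].
- Constant time is also possible at fixed capacity without deletions, although growing tables again need $\Omega(\log\log\varepsilon^{-1})$ time [4].
- Worst-case time $O(\log\varepsilon^{-1})$ is achievable with high probability for $\varepsilon\ge n^{-1/4}$ [5].

### What is new

**Lower bound.** The proof in [1] defines a potential through optimal packings of "stanzas", tracks it under each move, and controls high-degree vertices of a key–slot graph. It also needs a reduction to nearly uniform probe sequences. We need none of these steps. Our proof gives a bound for every $Q$ and uses a universe of only $3n/2$ keys.

**Upper bound.** The construction in [1] has several layers:

- an inner hash table, the rainbow cell, with its own failure mode;
- a tree with a feasibility invariant, failure bits encoded in key order, and subtree rebuilds;
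- two tiers of overflow tables, with two further failure modes.

We replace these by one greedy matching rule. Unlucky hash values cause longer scans, but never change the representation. The same loop handles insertion, deletion, growth and shrinkage.

**Borrowed ideas.** From [1] we keep the doubly exponential tree, random key levels, sampling, the residue-class layout, random rebuild thresholds, and the idea of counting short paths. Charging work to time windows at many scales follows [6, 7]. Stopping a query on seeing a lower-priority occupant goes back to [8]. Spreading a surplus over several bins to damp its variance also appears in [5].

We use two standard facts.

- **Bernstein's inequality.** Let $X$ be a sum of independent variables, each within 1 of its mean. If $V,t\ge1$ and $\operatorname{Var}X\le V$, then $\Pr[|X-\mathbb EX|>\sqrt{tV}]\le2e^{-\sqrt t/3}$.
- **Linear probing** at load at most $1/2$ supports queries, insertions and deletions in $O(1)$ expected time, without tombstones [9].

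No attempt is made to optimize constants.

## 2. Proof of Theorem B

Give a key of rank $k$ the *weight* $\log(2k)$. The weight of a move is the weight of the key after it. The number of nonempty sequences of ranks with total weight at most $\lambda$ is at most
$$4^\lambda\sum_{r\ge1}\Big(\sum_{k\ge1}\frac1{4k^2}\Big)^r\le4^\lambda. \tag{1}$$

Call $\lambda$ a *scale* if it is a power of two with $2^\lambda\ge16Q$ and $8^\lambda\le1/(8\varepsilon)$. There are at least $\log\log\varepsilon^{-1}-\log\log(2Q)-6$ scales. We show that every scale satisfies
$$\mathbb E\sum_{\text{moves of weight }w\le4\lambda}\frac w\lambda\ \ge\ \frac T8. \tag{2}$$
Summing (2) over the scales proves the theorem, because one move contributes at most $\sum_{\lambda\ge w/4}w/\lambda\le8$ in total.

Fix a scale $\lambda$, so that $\lambda\ge4$, and let $m=\lceil n/8^\lambda\rceil\le2n/8^\lambda$. A *window* is an interval of $m$ rounds. There are at least $T/2$ windows.

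Fix a window, and let $A$ and $A'$ be the arrays before and after it. Each of the $m$ keys $x_0$ inserted in the window starts a *chain*. Look at the slot of $x_j$ in $A'$. If in $A$ that slot was empty, or held a key deleted during the window, stop. Otherwise let $x_{j+1}$ be the key it held in $A$.

The successor map is injective and never returns a key inserted in the window. So the $m$ chains are finite and disjoint. Every key on a chain moved during the window. The weight of a chain is the total weight of its keys in $A'$.

We discard three kinds of chains.

1. *Chains that end at a slot empty in $A$.* There are at most $N-n\le2\varepsilon n\le m/4$.

2. *Chains of weight at most $\lambda$ that end at the slot of a deleted key.* Condition on the table's randomness and on the rounds before the window. This fixes $A$. Given $A$ and $x_0$, the ranks along a chain determine its last slot. By (1) there are at most $4^\lambda$ candidates for that slot. The occupant of each is deleted with probability at most $2m/n\le4/8^\lambda$. So we discard at most $4m/2^\lambda\le m/4$ chains in expectation.

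3. *Chains containing a key of weight above $4\lambda$.* Such a key has rank above $16^\lambda/2$. Summed over all windows, the expected number of these chains is at most $2TnQ/16^\lambda\le Tm/8$.

Over all windows, at least $(T/2)(m/2)-Tm/8=Tm/8$ chains remain in expectation. Each has weight above $\lambda$ and consists of keys of weight at most $4\lambda$. Charge each such key to its last move in the window, which has the same weight. A move lies in at most $m$ windows and is charged at most once in each. This proves (2). ∎

## 3. The table, for $n$ within a constant factor

Throughout this section $K$ is a large power of two and $K\le n\le16K$. Section 4 removes this restriction.

Here is the idea. Keys and slots climb through levels. At each level they are hashed into bins, each bin pairs off as many as it can, and the rest climb on. In a region of about $t^{40}$ slots, the number of keys fluctuates by about $t^{20}$, which we absorb with $t^{21}$ *spare* slots. Roughly a $t^{-19}$ fraction of the keys start one level higher and fill the unused spare slots. These keys cannot afford to search $t^{21}$ slots, so each region is cut into $t^8$ bins.

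### 3.1 Layout

Let $t_1=2^{100}$ and $\log t_{i+1}=\lceil1.01\log t_i\rceil$. Then $2t_i\le t_{i+1}\le t_i^{1.02}$, so
$$t_{i-1}^{\,k}\ge t_i^{\,k-1}\qquad(1\le k\le50). \tag{3}$$

Assume $K\ge t_1^{42}$. Let $R$ be the largest index with $t_R^{42}\le K$, so that $K<t_R^{43}$. The levels are $1,\dots,R+1$.

Let $L$ be the first index such that $t_L\ge1/\varepsilon$ or $L=R$. Then $L$ is both $O(\log\log\varepsilon^{-1})$ and $O(\log\log n)$. We are in the *full case* if $L=R$ and in the *slack case* otherwise. Put
$$M_i=\begin{cases}K/t_i^{40}&i<R\\1&i\ge R,\end{cases}\qquad (d_i,a_i)=\begin{cases}(t_i^8,\ M_it_i^{21})&i\le L\\(1,\ 0)&i>L.\end{cases}$$
Note that $K/M_i\le t_i^{43}$, $a_i\le Kt_i^{-19}$ and $a_{i+1}\le2^{-19}a_i$. Each level's parameters are computed in constant time from those of the previous level.

Set $q_i=a_i/(32K)$ and $N=n$, with one exception: in the slack case set $q_L=0$ and $N=n+a_L/4$. Since then $a_L\le\varepsilon K$, the load is at least $1-\varepsilon$ in both cases.

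An *item* is a key or a slot. Slots have addresses $0,\dots,N-1$.

**Entry levels.** Key $x$ *enters* at a level $c(x)\ge1$, chosen by hashing so that $\Pr[c(x)>i]=q_i$. Slot $s$ enters at the first level $i$ with $s\ge a_{i+1}$. It is *spare at level $i$* if $a_{i+1}\le s<a_i$.

**Nodes.** Level $i$ has $M_i$ nodes. Slot $s$ lies in node $s\bmod M_i$. Key $x$ lies in node $h(x)\bmod M_i$, where $h(x)$ is uniform in $\{0,\dots,K-1\}$. Since $M_{i+1}$ divides $M_i$, the nodes form a tree. A level-$i$ node has $t_i^{O(1)}$ slots.

**Bins.** The items of a level-$i$ node $v$ that have entered by level $i$ are split into $d_i$ bins:

- key $x$ goes to bin $b_i(x)$;
- slot $v+M_i(j+d_ik)$, where $0\le j<d_i$, goes to bin $(j+\sigma_i(k))\bmod d_i$.

The hash values $b_i(x)$ and $\sigma_i(k)$ are independent and uniform modulo $d_i$. We call $k$ the slot's *block*. A bin has at most one slot per block, computable in constant time.

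For $i\le L$, the block length $M_id_i$ divides $a_i$ and $a_{i+1}$. So each level-$i$ bin has between $0.9t_i^{13}$ and $t_i^{13}$ spare slots.

The *head* of a level-$i$ bin consists of its slots with address below $a_{i-1}$, where $a_0=\infty$. It includes the spare slots. For $2\le i\le L$, inequality (3) gives:

- **(F1)** A level-$i$ node contains $(K/M_i)t_{i-1}^{-32}\le t_i^{12}$ bins of level $i-1$.
- **(F2)** $a_{i-1}/M_i\le t_i^{25}$, so a level-$i$ head has at most $t_i^{17}$ slots.
- **(F3)** $\Pr[c(x)=i]\le q_{i-1}\le t_i^{-18}$.

### 3.2 The invariant

A key and the slot holding it form a *pair*. The *level* $\ell$ of the pair, and of both its items, is the first level at which they share a bin. This exists because level $R+1$ has a single bin. An empty slot has $\ell=\infty$.

An item *reaches* its level-$i$ bin if $\ell\ge i$, and *passes* it if $\ell>i$. A spare slot of a bin is *used* if it holds a key of that bin, and otherwise it passes the bin.

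The array is **stable** if every bin satisfies:

- **(S1)** If a slot passes the bin, then no key passes it.
- **(S2)** If a spare slot of the bin is used, then no non-spare slot passes it.

In words, each bin forms as many pairs as it can and uses its spare slots last. We will use one immediate consequence of (S1).

> **(†)** If all levels below $i$ are stable, then a key and a slot that both have $\ell\ge i$ share no bin below level $i$.

### 3.3 The update loop

During an update, one item $z$ is *loose at a level $i$*. It is either a key held in hand or an empty slot. We regard it as passing its bins below level $i$, and omit it from its other bins.

Repeat the following *step*, where $\beta$ is the level-$i$ bin of $z$.

1. If an item of the other kind passes $\beta$, choose one such item $z'$, preferring non-spare slots to spare ones, and pair $z$ with $z'$. If $z'$ was an empty slot, stop. Otherwise its old partner becomes loose at the level of their old pair.
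2. Otherwise, if $z$ is a non-spare slot and $\beta$ has a used spare slot $s$, move the key in $s$ to $z$. Now $s$ is loose at level $i+1$.
3. Otherwise $z$ becomes loose at level $i+1$.

The level strictly increases. At level $R+1$ a loose key finds an empty slot, because $N\ge n$, and a loose slot simply stays empty.

Four *elementary operations* start this loop.

- Adding a key or a new last slot makes it loose at its entry level.
- Removing a key or the last slot makes its partner, if any, loose at the level of their pair.

An insertion adds a slot and then the key. A deletion removes the key and then the last slot. Each begins with a query for the key.

**Lemma 1.** Elementary operations preserve stability.

*Proof.* Removing a pair or a passing item from a bin cannot violate (S1) or (S2). So, with our convention for loose items, the array is stable when the loop starts.

By (†), a pair formed in a level-$i$ step has level exactly $i$, so lower bins are unaffected. Higher bins only lose pairs or passing items. It remains to check $\beta$.

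- In case 1, no new item passes $\beta$. A spare slot becomes used only if no non-spare slot passes. This follows from our preference if $z$ is a key, and from (S1) if $z$ is a slot.
- In case 2, no key passes $\beta$, and the newly passing slot is spare.
- In case 3, the failure of cases 1 and 2 says exactly that $z$ may pass. ∎

**Implementing a step.** If $i\le L$, sample up to $t_i$ random spare slots of $\beta$ other than $z$, until one used and one unused slot have been seen. If this succeeds, then by stability only spare slots pass $\beta$. The two samples therefore suffice to carry out the step.

If sampling fails, or if $i>L$, *scan*. Read the node containing $\beta$, then its parent, and so on. Stop at the first node in which every bin is passed by a slot, or when the whole array has been read. By (S1), all stored keys of $\beta$ have now been seen. Carry out the step with the smallest eligible key or address.

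There is one shortcut. If $z$ is a slot, $i\ge L$, and the step saw another empty slot in $\beta$, end the loop after this step. That empty slot passes all later bins of the loose slot, and those bins have no spare slots. So all remaining steps would be case 3.

**Independence.** Use separate coins for each elementary operation and level. The choices in a level-$i$ step depend only on its loose item, its coins, the bins of levels at most $i$, and the pairs of level at most $i$. Steps at higher levels never alter those pairs. By induction over the steps:

> **(I)** Given $c$ and $h$, the set of pairs of level below $i$ is independent of $(b_i,\sigma_i)$.

More precisely, this set is a function of $c$, $h$, the coins, and the bin hashes of levels below $i$. The initial array built in Section 4 has the same property.

### 3.4 Almost all bins are balanced

The *excess* $e(\beta)$ of a bin is the number of slots reaching it minus the number of keys reaching it. A stable bin is passed by exactly $|e(\beta)|$ items. They are slots if $e(\beta)>0$ and keys otherwise.

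A bin of level $i\le R$ is *good* if $e(\beta)\ge t_i^{13}/50$ and, when $i\le L$, also $e(\beta)\le0.7t_i^{13}$. The bin of level $R+1$ is always called good. A node is good if all its bins are, and *bad* otherwise.

In a good stable bin of level at most $L$, a constant fraction of the spare slots are used, a constant fraction are unused, and nothing else passes.

**Lemma 2.** Fix a time between elementary operations. For every constant $C$, a given level-$i$ node $v$ is bad with probability $O(t_i^{-C})$. This remains true conditioned on $h(x)$ and $c(x)$ for any one key $x$.

*Proof.* Write $t=t_i$. We may assume that $i\le R$ and that $i$ exceeds a large constant. Call an event *likely* if it fails with probability $O(t^{-C})$ for every $C$. An intersection of $t^{O(1)}$ such events, with uniform bounds, is likely.

*The node total.* Let $E(v)$ be the total excess of the bins of $v$. Pairs of lower level cancel. So $E(v)$ is the number of slots of $v$ that have entered by level $i$, minus the number of such keys.

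The first number is $(N-a_{i+1})/M_i\pm1$. Up to the one key $x$, the second is binomial with parameters $n$ and $(1-q_i)/M_i$. Its variance is at most $16t^{40}$ if $i<R$, and at most $nq_i\le t^{21}$ if $i=R$. By Bernstein's inequality, it is likely that
$$E(v)=\frac{N-n+nq_i-a_{i+1}}{M_i}\pm O(t^{20.5}).$$

If $i>L$, the main term is at least $a_L/(4M_i)\ge t^{21}/4$. The node has one bin, so we are done.

If $i\le L$, the choice of $q_i$ and $N$ puts the main term between $t^{21}/35$ and $0.6t^{21}$. So it is likely that
$$t^{13}/40\le E(v)/d_i\le0.65\,t^{13}. \tag{4}$$

*The split into bins.* Condition on the set of items that reach level $i$ in $v$, and let $W$ be its size. By (I), the hashes $b_i$ and $\sigma_i$ are still uniform. A bin's excess is then a sum of independent terms: $0$ or $-1$ for each key, and $0$ or $1$ for each block. Its mean is $E(v)/d_i$ and its variance is at most $W/d_i$. So it is likely that every bin of $v$ satisfies
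$$e(\beta)=E(v)/d_i\pm\sqrt{t\,(1+W/t^8)}. \tag{5}$$

*Applying the split twice.* First apply (4) and (5) to the children of $v$. Each likely has only $O(t_{i-1}^{40})$ items in all, so each of their bins has $|e|=O(t_{i-1}^{16.5})\le t^{17}$. By (F1), at most $t^{29}$ items pass these bins.

At most $t^{21}$ slots enter $v$ at level $i$. By (F2), it is likely that at most $2t^{25}$ keys do. Hence $W\le2t^{29}$, and the error in (5) for $v$ is $O(t^{11})$. Together with (4), this shows that $v$ is good. ∎

Fix an item, and let $v_i$ be its level-$i$ node. Let $J$ be the highest level at which $v_J$ or one of its children is bad. If there is none, put $J=0$ and $t_0=1$. Lemma 2 and a union bound give
$$\mathbb E\big[t_J^{\,C}\big]=O(1)\qquad\text{for every constant }C. \tag{6}$$
So any work that is polynomial in $t_J$ costs $O(1)$ in expectation.

### 3.5 Queries

Let $c=c(x)$, and let $\beta$ be the level-$c$ bin of $x$. The probe sequence has two parts. The first is omitted if $c=1$. The query stops as soon as it sees $x$.

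1. Read the head of $\beta$. In each level-$(c-1)$ bin of $v_c$, read $t_c$ random spare slots, chosen by hashing $x$. Answer "absent" if each of these lower bins showed a used spare slot and, unless $c=R+1$, some spare slot of $\beta$ is unused.
2. For $i=c,c+1,\dots$, read the whole level-$i$ bin of $x$. Answer "absent" if a slot passes it or if $i=R+1$.

The addresses do not depend on the contents of the array.

**Correctness.** Part 2 is correct by (S1). Suppose part 1 answers "absent" although $x$ is stored. By (S1), or because $c$ is the last level, $x$ sits in a slot of $\beta$ that has level $c$. Every slot of $\beta$ outside the head is a non-spare slot of some level-$(c-1)$ bin of $v_c$. By (S2), it does not pass that bin. So $x$ is in the head and would have been seen.

**Time.** For $2\le c\le L$, part 1 costs $O(t_c^{17})$ by (F1) and (F2). By (F3), these values of $c$ contribute $O(\sum_c1/t_c)=O(1)$ to the expectation.

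The value $c=L+1$ occurs only in the full case. Its probability is $t_R^{21}/(32K)\le t_R^{-21}$, and part 1 then costs $O(t_R^{21})$.

Part 2 ends by level $\max(c,J+1)$. If $J\ge c$, its cost is covered by (6). If $J<c$, it costs $t_c^{O(1)}$. In that case it is reached only if $c=1$ or if the samples in some good bin all miss, which has probability $O(t_c^{12}\,0.8^{t_c})$. So queries take $O(1)$ expected time.

### 3.6 Update time

Consider an elementary operation. Define $v_i$ and $J$ from the item added or removed, in the state before the operation.

The level-$i$ step, if there is one, takes place in $v_i$, because the two items of a level-$i$ pair lie in the same level-$i$ node. Before that step at most $2i$ slots have changed. This is negligible compared with the $t_i^{13}/50$ in the definition of a good bin.

- **Steps with $i\le J+1$.** Their scans end by level $J+1$. Together they cost $O(t_J^{O(1)})$.
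- **Steps with $J+1<i\le L$.** The node $v_i$ is good. Sampling takes $O(1)$ expected trials and fails with probability $e^{-\Omega(t_i)}$. After a failure, the scan reads only $v_i$. Each such step costs $O(1)$ in expectation.
- **Higher steps, full case.** Only level $R+1$ remains, and it needs no scan. A loose slot stays empty. A loose key takes the unique empty slot, whose address we remember from the first half of the update.
- **Higher steps, slack case.** There are none. Let $j=\max(L,J+1)$, and assume $j\le R$, as otherwise there is no higher level. For $k>j$, no key enters at level $k$ or passes a bin of a child of $v_k$. So $v_k$ has no pair of level $k$. Hence the loop cannot jump over level $j$, and every slot passing a bin of $v_j$ is empty. Since $v_j$ is good, a level-$j$ step finds such a slot and ends the loop.

Computing the level of a broken pair costs $O(1)$ per level skipped. By (6), an update takes $O(L)$ expected time.

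## 4. Arbitrary $n$

We rebuild whenever $K$ changes. With linear scratch space, one would simply group the items by bin, level by level. The next lemma does the same without scratch space.

**Lemma 3.** Any arrangement of the keys in the $N$ slots can be made stable, with property (I), in place and in $O(KL)$ expected time.

*Proof.* Shuffle the array uniformly, which erases all dependence on the past.

*Levels $i=1,\dots,L$.* We touch only items with $\ell\ge i$, so by (†) the lower levels are unaffected.

A *sweep* visits the slots $s$ in order. While $s$ holds a key that passes its level-$i$ bin, search that bin for a passing slot and exchange the contents of the two slots. Move on when a search fails. Each exchange gives a key level $i$, and passing keys move only to the current slot. So the number of searches is at most twice the initial number of passing keys.

Sweep once searching only heads, and once searching whole bins. The set of passing slots only shrinks, so (S1) now holds. Then read each bin once, exchanging the contents of used spare slots and passing non-spare slots until (S2) holds. No bin hash of a higher level was consulted. This gives (I), so the proof of Lemma 2 applies to each level once the levels below it are built.

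Level 1 costs $O(K)$, since its bins have constant size. Each later level also costs $O(K)$ in expectation:

- By (F3) and Lemma 2, an expected $O(Kt_i^{-18})$ keys reach level $i$. A head search costs $O(i\,t_i^{17})$.
- A key needs the second sweep only if its node or a child of that node is bad. Otherwise the slots reaching its bin all lie in the head and outnumber the keys. Lemma 2 therefore covers these searches.
- Testing slot $s$ costs $O(\min(i,\ell(s)))$. This sums to $O(K)$ in expectation, since for $j<i$ the event $\ell(s)>j$ requires $s<a_j$ or a bad level-$j$ node.

*Levels above $L$.* In the full case nothing remains. In the slack case bins are whole nodes, and one more sweep handles all these levels. While the current slot holds a key $y$ with $\ell(y)>L+1$, search the nodes of $y$ at levels $L+1,\dots,\ell(y)-1$ in turn. Exchange with the first slot found that passes the node being searched. Move on if there is none.

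An exchange never reduces the number of a node's own keys stored inside it: if the displaced key leaves one of its own nodes, then $y$ enters that node. So a node that is full of its own keys stays so. At the end, every node passed by a key has been found full in this sense, which is (S1). Condition (S2) is vacuous here.

A search that leaves $y$ at level $j$ costs $t_j^{O(1)}$. Charge it to the level-$j$ node of $y$. That node has a bad child, since $y$ passes either a stable level-$L$ bin or a node that is full of its own keys. It is charged at most twice per slot, once for gaining a key and once for a failed search. Above level $L$, goodness depends only on the counts of keys and slots, so Lemma 2 applies. The total expected charge is $O(\sum_jM_j/t_j)=O(K)$. ∎

**Proof of Theorem A(1).** Fix $\theta$ uniform in $[1,2)$ as part of the hash function. Let $K$ be the power of two with $\theta K\le n<2\theta K$. While $K<t_1^{42}$, use an unsorted array with $N=n$. Otherwise use Section 3.

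When $K$ changes, compact the keys, set the new $N$, and apply Lemma 3. A given update changes $K$ with probability $O(1/n)$, so rebuilding adds $O(L)$ to its expected time.

The gap $N-n$ is nondecreasing in $K$. Hence $N$ and $\theta$ determine $K$, and the probe sequences depend only on $x$, $N$ and the hash functions. ∎

**Proof of Theorem A(2).** We may assume that $N_0$ exceeds a large constant. Let $K$ be the power of two in $(N_0/16,N_0/8]$. Fix a uniformly random integer $\theta\in[N_0/8,N_0/4]$ as part of the hash function.

While $n<\theta$, use linear probing in the upper half of the array. While $n\ge\theta$, use Section 3 in the first $N$ slots. It fits because $N-n\le\lfloor\varepsilon N_0\rfloor$.

At the threshold the two regions are disjoint, so we can transfer the keys and rebuild in $O(N_0L)$ expected time. A given update crosses the threshold with probability $O(1/N_0)$.

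It remains to make the probe sequence independent of $n$. Take the sequence of Section 3.5 as if all $N_0$ slots were present, and interleave it with the linear-probing sequence. The query knows $n$, so it ignores the probes of the inactive structure. When Section 3 is active, it also ignores addresses at least $N$. Our bounds on the sizes of heads and bins still hold because $N_0<16K$. So the expected query time remains $O(1)$. ∎
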